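\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title[A short proof of the Nilpotence Growth Theorem]{A short proof of the Nilpotence Growth Theorem for recursion operators in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Medvedovsky's theorem that the nilpotence index of a suitable degree-lowering recursion operator over a finite ring is $O(n^\alpha)$ in degree $n$, with $\alpha < 1$. The original proof depends on delicate estimates for digits and carries in base-$b$ expansions of fractions. We replace them with the least cost of paying $n$ in certain coins, a function that is subadditive by definition. The argument also gives Medvedovsky's explicit exponent in the ``empty-middle'' case, without her side conditions.
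\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of Medvedovsky~\cite{Med18}, together with its extension to finite coefficient rings.

\begin{thmA}[Nilpotence Growth Theorem; see also Theorem \ref{ngt}]\label{main}
Let $T$ be a linear endomorphism of $\F[y]$ that strictly lowers degrees, where $\F$ is a finite field. Assume that $T(1), T(y), T(y^2), \ldots$ obey a linear recurrence of order $d$ over $\F[y]$ whose companion polynomial, viewed in $\F[X,y]$, has total degree $d$ and contains the monomial $y^d$. Then, for some $\alpha < 1$, it takes only $O(n^\alpha)$ applications of $T$ to send $y^n$ to zero.
\end{thmA}

As in \cite{Med18}, we first pass to a recurrence with an ``empty middle'', one whose companion polynomial has no terms of top degree other than $X^d$ and $y^d$. We then fix a power $b \geq d$ of the characteristic and introduce a currency. It has a penny, of value $1$ and cost $1$, and for each $k \geq 0$ a coin of value $db^k$ and cost $(d-1)(b-1)^k$. The least cost $w(n)$ of paying exactly $n$ grows sublinearly, and we show that $T(y^n)$ involves only monomials $y^m$ with $w(m) < w(n)$. The reason is that the coin values $db^k$ are the orders of the Frobenius powers of the recurrence. So we may take a coin out of a cheapest payment for $n$ and apply the recurrence of that order. The cost of this one coin covers all the shifts of exponents that result.

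\medskip
{\bf Origin and uses of the Nilpotence Growth Theorem:} Nicolas and Serre \cite{NS1, NS2} determined the level-one Hecke algebra modulo $2$ by studying the recurrences satisfied by $T_3(\Delta^n)$ and $T_5(\Delta^n)$. Their analysis was later simplified by Gerbelli-Gauthier \cite{GG}, and then by Monsky \cite{Mon}, who also treated some related recurrences. Starting from a proposal of Bella\"iche for $p = 3$ \cite[appendix]{BK}, Medvedovsky developed the \emph{nilpotence method} \cite{Med15, Med18}, which turns Theorem \ref{main} into lower bounds for Krull dimensions of mod-$p$ Hecke algebras; see also \cite{DM}. Truong \cite{Tru} has recently obtained an analogous bound for automorphic forms of growing $p$-power level, using the action of $\mathrm{GL}_2(\mathbb{Q}_p)$ in place of a recurrence. For Theorem \ref{main} itself we know of no earlier proof other than Medvedovsky's.

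\medskip
{\bf Relation to earlier proofs:} The two reductions in section \ref{reducesec} are Medvedovsky's, with shortened proofs. The plan of finding a slowly growing function of the exponent that $T$ decreases is due to her and to Bella\"iche. Induction along Frobenius powers of a recurrence is a technique that she credits to \cite{GG}. Our inductive step is arranged much like the one in \cite[\S 3]{Mon}, which treats a specific recurrence in characteristic $2$.

The new ingredient is the function $w$, and its definition as a minimum. The function used in \cite{Med18} is obtained by reading the base-$b$ expansion of the fraction $n/d$ in a smaller base. Checking that it works takes three sections \cite[\S\S 7--9]{Med18} on infinite carry words and on the leading digits of fractions, with a number of cases.\footnote{Section and theorem numbers in \cite{Med18} refer to the arXiv version of July 2017.} Here Lemma \ref{costlemma} does the work of those sections. No result from the papers above is used in the proof.

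\medskip
{\bf Structure of this document:} Section \ref{prelimsec} fixes notation, and section \ref{statesec} states the theorem over a finite ring (Theorem \ref{ngt}). Section \ref{reducesec} reduces it to the empty-middle case (Theorem \ref{empty}), which is proved in section \ref{costsec}. Section \ref{compsec} contains refinements and comparisons that the proof does not need.

\section{Preliminaries}\label{prelimsec}

Throughout, $R$ is a commutative ring with $1$, the letter $p$ denotes a prime, and $0 \in \N$.

\subsection{Finite rings}\label{finitesec}
In a finite ring $R$, the zero ideal is a product of maximal ideals. To see this, take a composition series $R = I_0 \supset I_1 \supset \cdots \supset I_\ell = 0$. The annihilator $\mm_s$ of the simple module $I_{s-1}/I_s$ is maximal, and $\mm_1 \cdots \mm_\ell = 0$.

\subsection{Degrees and the nilpotence index}
We say that $y^m$ \emph{appears} in $f \in R[y]$ if its coefficient in $f$ is nonzero. An $R$-linear map $T : R[y] \to R[y]$ \emph{lowers degrees} if $\deg T(f) < \deg f$ for all $f \neq 0$, where $\deg 0 = -\infty$. Equivalently, $y^m$ can appear in $T(y^n)$ only if $m < n$. For such a $T$, the \emph{nilpotence index} $N_T(f)$ of $f \neq 0$ is the largest $k$ with $T^k(f) \neq 0$.

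\subsection{Linear recurrences and companion polynomials}
Let $T: R[y] \to R[y]$ be $R$-linear, and let $P = X^d - a_1 X^{d-1} - \cdots - a_d$ with $d \geq 1$ and $a_i \in R[y]$. We call $P$ a \emph{companion polynomial for $T$} if
\[
T(y^n) = a_1 T(y^{n-1}) + \cdots + a_d T(y^{n-d}) \qquad \text{for all } n \geq d.
\]

\begin{lemma}\label{reclemma}
Let $P = X^d - \sum_{i,j} a_{ij} X^i y^j$, with $a_{ij} \in R$, be a companion polynomial for $T$. Then so is every multiple of $P$ that is monic in $X$. Moreover, if $R$ has characteristic $p$ and $q \geq 1$ is a power of $p$, then
\begin{equation}\label{frob}
T(y^{u + dq}) = \sum_{i,j} a_{ij}^{\,q} \, y^{jq} \, T(y^{u + iq}) \qquad \text{for all } u \in \N.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $R[y]$-linear map $R[y][X] \to R[y]$ sending $X^n$ to $T(y^n)$. A monic polynomial is a companion polynomial for $T$ exactly when this map kills the ideal it generates. This gives the first claim. For the second, apply the map to $X^u P^q = X^{u + dq} - \sum a_{ij}^{\,q} X^{u + iq} y^{jq}$.
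\end{proof}

\section{The Nilpotence Growth Theorem (NGT)}\label{statesec}

\subsection{Statement of the NGT}
We prove the theorem in its most general form, \cite[Theorem 1]{Med18}.

\begin{thm}[Nilpotence Growth Theorem]\label{ngt}
Let $T$ be an $R$-linear endomorphism of $R[y]$, where $R$ is a finite ring. Assume that
\begin{enumerate}[nosep]
\item $T$ lowers degrees;
\item $T$ has a companion polynomial $X^d - a_1 X^{d-1} - \cdots - a_d$ with $\deg a_i \leq i$ for all $i$;
\item\label{unit} the $y^d$-coefficient of $a_d$ is a unit of $R$.
\end{enumerate}
Then $N_T(y^n) \ll n^\alpha$ for some $\alpha < 1$.
\end{thm}

\subsection{Discussion of the NGT}
\begin{enumerate}[leftmargin=*]
\item {\bf Connection with Theorem \ref{main}:} Theorem \ref{main} is the case in which $R$ is a field.

\item {\bf The exponent:} If $d = 1$, then $T = 0$. If $d \geq 2$, the proof gives $\alpha = \log(Q^d - 1)/\log (Q^d)$, where $Q$ is the size of the largest residue field of $R$. The length of $R$ enters only the implied constant.

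\item {\bf The hypotheses:} Examples in \cite[\S 3.2]{Med18} show that neither condition \eqref{unit} nor the finiteness of $R$ can be dropped. We use these two hypotheses only in section \ref{reducesec}.
\end{enumerate}

\section{The proof of the NGT: two reductions}\label{reducesec}

\subsection{Reduction to finite fields}

\begin{prop}\label{fieldprop}
Theorem \ref{ngt} for finite fields implies Theorem \ref{ngt} for all finite rings.
\end{prop}

\begin{proof}
Write $0 = \mm_1 \cdots \mm_\ell$ as in subsection \ref{finitesec}. The hypotheses on $T$ survive reduction modulo each $\mm_s$. Let $V$ be the $T$-stable module of polynomials of degree at most $n$, where $n \geq 1$. By the case of fields, there are constants $C > 0$ and $0 < \alpha < 1$, independent of $n$, such that $g = \lceil C n^\alpha \rceil$ satisfies $T^g V \subset \mm_s V$ for every $s$. As $T$ is $R$-linear, $T^{\ell g} V \subset \mm_1 \cdots \mm_\ell V = 0$. Hence $N_T(y^n) < \ell g \ll n^\alpha$.
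\end{proof}

\subsection{Reduction to the empty-middle NGT}
The next statement is a version of \cite[Theorem 4]{Med18}. The exponent is the same as there, but we do not need the assumption that $b - d \leq 1$ or $D \leq b/2$.

\begin{thm}[Empty-middle NGT]\label{empty}
Let $R$ be any ring of characteristic $p$. Let $1 \leq D \leq d \leq b$ be integers, with $b > 1$ a power of $p$, and put $\beta = b - D$. Suppose that an $R$-linear map $T: R[y] \to R[y]$ lowers degrees and has a companion polynomial
\[
X^d + a y^d + (\text{terms of total degree} \leq d - D), \qquad a \in R.
\]
If $n = \sum_k n_k b^k$ is the base-$b$ expansion of $n$, then
\begin{equation}\label{digitbound}
N_T(y^n) \leq n_0 + n_1 \beta + n_2 \beta^2 + \cdots.
\end{equation}
In particular, if $\beta \geq 2$ and $n \geq 1$, then
\begin{equation}\label{powerbound}
N_T(y^n) < \frac{(b-1)\beta}{\beta - 1} \, n^{\log \beta / \log b}.
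\end{equation}
\end{thm}

\begin{prop}\label{emptyprop}
Theorem \ref{ngt} follows from Theorem \ref{empty}.
\end{prop}

\begin{proof}
By Proposition \ref{fieldprop} we may take $R$ to be a finite field $\F$, say of characteristic $p$. Let $P$ be the given companion polynomial, which has total degree $d$, and let $H(X,y)$ be its homogeneous part of degree $d$. The polynomial $h(X) = H(X,1)$ is monic of degree $d$, and $h(0) \neq 0$ by condition \eqref{unit}. So $X$ is a unit in the finite ring $\F[X]/(h)$, and $h$ divides $X^e - 1$ for some $e$ with $1 \leq e < |\F|^d$. Homogenizing, we get $HS = X^e - y^e$, where $S$ is homogeneous of degree $e - d$ and monic in $X$. By Lemma \ref{reclemma},
\[
PS = X^e - y^e + (\text{terms of total degree} \leq e - 1)
\]
is a companion polynomial for $T$. Apply \eqref{powerbound} to it, with $D = 1$ and with $b \geq \max\{e, 3\}$ a power of $p$. This gives $\alpha = \log(b-1)/\log b < 1$. (For $d \geq 2$ we may take $b = |\F|^d$.)
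\end{proof}

\section{The proof of the empty-middle NGT}\label{costsec}

We keep the notation and hypotheses of Theorem \ref{empty}, and write the companion polynomial as
\[
X^d - \sum_{(i,j) \in \II} a_{ij} X^i y^j, \qquad \text{where } \II = \{(i,j) \in \N^2 : i + j \leq d - D\} \cup \{(0,d)\}.
\]

\subsection{The cost function}

\begin{defn}
A \emph{penny} has value $1$ and cost $1$. For $k \in \N$, a \emph{$k$-coin} has value $db^k$ and cost $(d - D)\beta^k$, where $\beta^0 = 1$. A \emph{payment} for $n \in \N$ is a finite collection of pennies and coins, repetitions allowed, of total value $n$. Let $w(n) \in \N$ be the least total cost of a payment for $n$.
\end{defn}

Since we can pay in pennies, and can put two payments together, we have
\begin{equation}\label{subadd}
w(n) \leq n \qquad \text{and} \qquad w(m + n) \leq w(m) + w(n).
\end{equation}

\begin{lemma}\label{costlemma}
For every $k \in \N$,
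\begin{enumerate}[nosep]
\item\label{power} $w(b^k) \leq \beta^k$;
\item\label{shift} $w(ib^k) + w(jb^k) \leq (d - D)\beta^k$ for all $(i,j) \in \II$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{power} is clear for $k = 0$. Since $b^{k+1} = db^k + (b - d)b^k$, induction and \eqref{subadd} give
\[
w(b^{k+1}) \leq (d - D)\beta^k + (b - d)\beta^k = \beta^{k+1}.
\]
If $i + j \leq d - D$, then part \eqref{shift} follows from part \eqref{power} and \eqref{subadd}. If $(i,j) = (0,d)$, pay for $jb^k$ with a single $k$-coin.
\end{proof}

\subsection{The induction}

\begin{prop}\label{mainprop}
If $y^m$ appears in $T(y^n)$, then $w(m) < w(n)$.
\end{prop}

\begin{proof}
We use strong induction on $n$. Choose a cheapest payment for $n$. If it uses nothing but pennies, then $w(m) \leq m < n = w(n)$, because $T$ lowers degrees.

Otherwise it contains a $k$-coin for some $k$. Put $q = b^k$. Removing that coin leaves a payment for $u = n - dq \geq 0$, so
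\[
w(u) + (d - D)\beta^k \leq w(n).
\]
By \eqref{frob}, there is a pair $(i,j) \in \II$ such that $m = m' + jq$ and $y^{m'}$ appears in $T(y^{u + iq})$. Since $i < d$, we have $u + iq < n$, and so $w(m') < w(u + iq)$ by induction. Now \eqref{subadd} and Lemma \ref{costlemma}\eqref{shift} give
\begin{align*}
w(m) \leq w(m') + w(jq) &< w(u + iq) + w(jq) \\
&\leq w(u) + w(iq) + w(jq) \leq w(u) + (d - D)\beta^k \leq w(n). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{empty}]
By Proposition \ref{mainprop} and linearity, any $y^m$ appearing in $T^N(y^n)$ satisfies $0 \leq w(m) \leq w(n) - N$. Together with \eqref{subadd} and Lemma \ref{costlemma}\eqref{power}, this shows that
\[
N_T(y^n) \leq w(n) \leq \sum_k n_k \, w(b^k) \leq \sum_k n_k \beta^k,
\]
which is \eqref{digitbound}. If $\beta \geq 2$ and $n \geq 1$, put $K = \lfloor \log_b n \rfloor$. The last sum is less than $(b-1)\beta^{K+1}/(\beta - 1)$, and $\beta^K \leq n^{\log \beta/\log b}$. This gives \eqref{powerbound}.
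\end{proof}

In view of Proposition \ref{emptyprop}, Theorems \ref{ngt} and \ref{main} are now proved.

\section{Complements}\label{compsec}

\subsection{Refinements of Theorem \ref{empty}}
\begin{enumerate}[leftmargin=*]
\item {\bf A smaller exponent:} The value of $\beta$ mattered only in Lemma \ref{costlemma}\eqref{power}, where we used one $k$-coin toward $b^{k+1}$. We may instead use $s = \lfloor b/d \rfloor$ of them, writing $b^{k+1} = s \cdot db^k + (b - sd)b^k$. Since $s(d - D) + (b - sd) = b - sD$, Theorem \ref{empty} remains true with $\beta = b - D\lfloor b/d \rfloor$. For instance, if $p = 2$, $d = 5$ and $D = 1$, the exponent $\log_8 7 \approx 0.936$ improves to $\log_{16} 13 \approx 0.925$.

\item {\bf Larger drops in degree:} Suppose that $\deg T(y^n) \leq n - E$ for all $n$, where $E \geq 1$. The first case in the proof of Proposition \ref{mainprop} then gives $w(m) \leq w(n) - E$, and the inductive step preserves this inequality. So the bounds in Theorem \ref{empty} may be divided by $E$. For $d = b$ this is the bound of \cite[Theorem 6]{Med18}.
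\end{enumerate}

\subsection{Comparison with the content function}
Assume that $D < d$ and $\beta \geq 2$. The \emph{content} $c_{b,\beta}(x)$ of \cite[\S 7]{Med18} is the number obtained by reading the base-$b$ digits of $x$ in base $\beta$. Write $n = ds + r$ with $0 \leq r < d$. Trading $d$ pennies for a $0$-coin lowers the cost of a payment, and so does trading $b$ copies of the $k$-coin for a $(k+1)$-coin. A cheapest payment admits no such trade, so
\[
\frac{w(n)}{d - D} = c_{b,\beta}(s) + \frac{r}{d - D}.
\]
The function used in \cite[\S 9]{Med18} is $c_{b,\beta}(n/d) = c_{b,\beta}(s) + c_{b,\beta}(r/d)$. The two therefore differ only in the contribution of the remainder $r$. It is the irregular term $c_{b,\beta}(r/d)$ that calls for the digit estimates and the side conditions in \cite{Med18}.

\subsection{The case $\beta = 1$}
When $\beta = 1$, the bound \eqref{digitbound} is the digit sum of $n$, which is $O(\log n)$. It cannot be improved to $O(1)$, so the condition $\beta \geq 2$ in \eqref{powerbound}, which is also in force in \cite[\S 9]{Med18}, is needed.

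Indeed, let $R = \F_2$ and $\phi = y^2 + y$, and define $T(y^{2j}) = 0$ and $T(y^{2j+1}) = \phi^j$. Then $X^2 + y^2 + y$ is a companion polynomial for $T$, so we may take $b = d = 2$ and $D = 1$. For $f, g \in \F_2[y]$ we have $T(f^2 + yg^2) = g(\phi)$. Hence, if $v$ has the form $y + h^2$, then $T(v^{2j+1}) = v(\phi)^j$, and $v(\phi) = y + (y + h(\phi))^2$ has the same form. Starting from $v = y$, we find that $T^k(y^{2^k - 1}) = 1$. Thus \eqref{digitbound} is an equality for every $n = 2^k - 1$.

\end{document}
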